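\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Is}{\mathfrak{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Sol}{\mathbf{Sol}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{{\bf Path-dependent infinite-dimensional SDE with non-regular drift:
existence via a vanishing delay}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract: We give a short proof of the theorem of Dereudre and R\oe lly on the
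existence of shift invariant weak solutions for lattice systems of stochastic
differential equations whose drift is local, measurable, path-dependent and of
at most linear growth. Delaying the drift by $1/n$ makes the infinite system
explicitly solvable and preserves its shift invariance. One entropy estimate
then lets the delay go to zero. The proof uses no finite-volume dynamics, Gibbs
measure or variational principle. It also shows that the finite entropy of the
initial law is not needed for existence.
\end{quote}

\section{Introduction}

We consider the infinite system of stochastic differential equations (SDE)
\begin{equation}\label{eq:1}
dX_i(t)=\bb_t(\theta_iX)\,dt+dB_i(t),\qquad i\in\Zd,\quad t\in[0,T].
\end{equation}
Here the $B_i$ are independent real Brownian motions, $\theta_i$ is the lattice
shift, and $\bb$ is an adapted functional of finitely many coordinates with at
most linear growth. No continuity is required of $\bb$.

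Dereudre and R\oe lly \cite{DR} proved that \eqref{eq:1} has a shift invariant
weak solution whenever the initial law is shift invariant, with finite second
moment and finite specific entropy. They also proved that the solution inherits
these two finiteness properties. The purpose of this note is to derive their
full statement by a direct argument.

An example to keep in mind is
$$
\bb_t(\omega)=\big(1+|\omega_0(t)|\big)\,
\mathrm{sign}\Big(\max_{|j|=1}\,\sup_{s\le t}\omega_j(s)-\omega_0(t)\Big).
$$
Each particle is pushed towards the highest level visited so far by its
neighbours. This drift is unbounded and discontinuous, and it depends on the
whole past.

\medskip
We first place the result among earlier ones. Systems with regular Markov drifts
are classically solved in weighted sequence spaces, see \cite{SS,LR}. The
description of their laws as Gibbs measures on path space goes back to
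\cite{Deu}, and a variational characterisation for non-Markov drifts was given
in \cite{DPRZ}. The proof in \cite{DR} belongs to this line of work and has two
parts:

\noindent
{\it i}) solutions in finite boxes are periodised and averaged over shifts, and
a bound on their specific entropy yields a limit point;

\noindent
{\it ii}) the limit point is shown to be a Gibbs measure and then a zero of a
free energy, which identifies the drift supplied by a representation theorem of
F\"ollmer and Wakolbinger \cite{FW}.

The closest later work is that of Lacker, Ramanan and Wu \cite{LRW}, on locally
finite graphs. They obtain weak existence when the initial law is a second-order
Markov random field with bounded second moments, whose finite marginals are
equivalent to those of a product measure. They too approximate by finite
systems, but they replace the specific entropy by relative entropies on fixed
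finite sets of sites. We borrow this idea. Their statement does not contain the
one of \cite{DR}: it restricts the initial law, and it does not address shift
invariance or specific entropy. Other Gaussian noises are considered in
\cite{HRS}, under an exponential integrability assumption.

\medskip
In both \cite{DR} and \cite{LRW} the system is cut off in space. The truncated
equation has then to be solved, and it is no longer shift invariant. We keep all
the sites and {\it delay the drift in time}. The delayed system is solved by $n$
successive integrations, and its solution is shift invariant from the start.
Moreover, the functional of the path which should be a Brownian motion under
\eqref{eq:1} is already a Brownian motion for the delayed system, up to an
integral over a time interval of length $1/n$. An entropy bound gives
convergence against bounded {\it measurable} local functions, so this property
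passes to the limit at once. Thus part {\it i}) needs no boxes, weights or
averaging, and part {\it ii}) is replaced by a one-line estimate.

The ingredients are classical. The delay is Tonelli's device for Volterra
equations \cite{Ton}. For SDEs it is known as the Carath\'eodory approximation,
see \cite{BM}. The bound of a relative entropy by the energy of a drift is due
to F\"ollmer \cite{Fol}; see \cite{Ust} for its use with adapted shifts of
Brownian motion. The use of entropy to get compactness for \eqref{eq:1} comes
from \cite{DR}. Our contribution is the observation that, with the delay, these
ingredients suffice.

\medskip
Section \ref{sec:frame} fixes the notation and states the results. Section
\ref{sec:proof} contains the whole proof of the main theorem. Section
\ref{sec:erg} is a complement on ergodic solutions.

\section{Framework and main result}\label{sec:frame}

\subsection{State spaces}

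As in \cite{DR} we normalise $T=1$. Let $\Omega=\mathcal C([0,1],\R)^{\Zd}$,
with its product $\sigma$-field, its canonical process $X$ and the filtration
$\F_t=\sigma(X(s),\,s\le t)$. We write
$$
(\theta_i\omega)_j=\omega_{i+j},\qquad
\omega_i^*(t)=\sup_{s\le t}|\omega_i(s)|.
$$
The sets of shift invariant probability measures on $\Omega$ and on $\R^{\Zd}$
are denoted by $\Prob_s(\Omega)$ and $\Prob_s(\R^{\Zd})$. The letter $\Lambda$
always stands for a finite subset of $\Zd$, and $P_\Lambda$ for the marginal of
$P$ on the coordinates in $\Lambda$. A function is {\it local} if it depends on
finitely many coordinates.

For $\mu\in\Prob_s(\R^{\Zd})$, let $\W^\mu\in\Prob_s(\Omega)$ be the law of
$(\xi_i+B_i)_{i\in\Zd}$, where $\xi$ has law $\mu$ and is independent of the
Brownian motions $B_i$. We fix a probability measure $m$ on $\R$ and write $\W$
for $\W^\mu$ when $\mu=m^{\otimes\Zd}$.

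\subsection{Specific entropy}

The relative entropy of two probability measures is
$\I(\nu;\rho)=\int\ln\frac{d\nu}{d\rho}\,d\nu$ if $\nu\ll\rho$, and $+\infty$
otherwise. It satisfies the Donsker--Varadhan formula (\cite{DE}, Lemma 1.4.3)
\begin{equation}\label{eq:DV}
\I(\nu;\rho)=\sup\Big\{\int f\,d\nu-\ln\int e^f d\rho\ :\
f\text{ bounded and measurable}\Big\}.
\end{equation}
In particular, $\I$ cannot increase when the same measurable map is applied to
both measures. We put $\I_\Lambda(\nu;\rho)=\I(\nu_\Lambda;\rho_\Lambda)$. With
$\Lambda_k=\{-k,\dots,k\}^d$, the specific entropies of $P\in\Prob_s(\Omega)$
and $\mu\in\Prob_s(\R^{\Zd})$ are
$$
\Is(P)=\lim_k\frac{\I_{\Lambda_k}(P;\W)}{|\Lambda_k|},\qquad
\Is(\mu)=\lim_k\frac{\I_{\Lambda_k}(\mu;m^{\otimes\Zd})}{|\Lambda_k|}.
$$
These limits exist in $[0,+\infty]$, see \cite{Geo}, Chapter 15.

\subsection{Results}

Throughout, the drift $\bb:[0,1]\times\Omega\to\R$ is measurable and adapted to
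$(\F_t)$. We make the two assumptions of \cite{DR}.
\begin{itemize}
\item It is {\it local}: there is a finite set $\Delta\subset\Zd$ such that
$\bb_t(\omega)$ depends only on $t$ and $\omega_\Delta$.
\item It is {\it uniformly sublinear}: there is $C>0$ such that, for all $t$ and
$\omega$,
\begin{equation}\label{eq:growth}
\bb_t(\omega)^2\le C\Big(1+\sum_{j\in\Delta}\omega_j^*(t)^2\Big).
\end{equation}
\end{itemize}
Hence, for every $\omega\in\Omega$, we can define
\begin{equation}\label{eq:M}
M_i(t,\omega)=\omega_i(t)-\omega_i(0)-\int_0^t\bb_s(\theta_i\omega)\,ds .
\end{equation}
This is a continuous adapted process, and a local function of $\omega$. A
probability measure $P$ on $\Omega$ is a {\it weak solution} of \eqref{eq:1} if,
for every $\Lambda$, the process $(M_i)_{i\in\Lambda}$ is a standard
$|\Lambda|$-dimensional $(\F_t)$-Brownian motion under $P$.

\begin{Theorem}\label{mainTH}
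Let $\bb$ be local and uniformly sublinear, and let $\mu\in\Prob_s(\R^{\Zd})$
satisfy $\int x_0^2\,\mu(dx)<+\infty$. Then \eqref{eq:1} has a shift invariant
weak solution $P$ with initial law $\mu$. For all $i$ and $\Lambda$ it satisfies
\begin{equation}\label{eq:bounds}
E_P\Big(\sup_{t\in[0,1]}X_i(t)^2\Big)\le K,\qquad
\I_\Lambda(P;\W^\mu)\le\frac K2\,|\Lambda|,
\end{equation}
where $K<+\infty$ depends only on $C$, $|\Delta|$ and $\int x_0^2\,\mu(dx)$. If
in addition $\Is(\mu)<+\infty$, then $\Is(P)\le\Is(\mu)+K/2<+\infty$.
\end{Theorem}

\begin{Remark}
The case $\Is(\mu)<+\infty$ is the main theorem of \cite{DR}. A new case is
obtained when all particles start from one common Gaussian point, since then
$\Is(\mu)=+\infty$ for every choice of $m$.
\end{Remark}

Let $\Sol$ be the set of shift invariant weak solutions whose initial law has
finite second moment and finite specific entropy. The following description is
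also due to \cite{DR}, where it is deduced from the theory of Gibbs measures. We
prove it directly in Section \ref{sec:erg}.

\begin{Theorem}\label{ergTH}
The set $\Sol$ is convex, its extremal points are its ergodic elements, and each
of its elements is a unique mixture of ergodic ones. Every ergodic
$\mu\in\Prob_s(\R^{\Zd})$ with finite second moment and finite specific entropy
is the initial law of an ergodic weak solution.
\end{Theorem}

As in \cite{DR}, uniqueness of the solution is not claimed.

\section{Proof of the main Theorem \ref{mainTH}}\label{sec:proof}

In Section \ref{sec:delay} we solve the delayed system and bound its moments. In
Section \ref{sec:tight} we bound its entropy and extract a limit point. In
Section \ref{sec:sol} we check that this limit solves \eqref{eq:1}.

\subsection{Delayed dynamics. Some $L^2$-bounds}\label{sec:delay}

On a probability space with measure $\PP$ and expectation $\E$, take $\xi$ with
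law $\mu$ and independent Brownian motions $(B_i)_{i\in\Zd}$, independent of
$\xi$. Let $(\G_t)$ be the augmented filtration generated by $\xi$ and $B$, and
put $Y_i=\xi_i+B_i$. For $n\ge1$ consider the system
\begin{equation}\label{eq:delay}
X^n_i(t)=Y_i(t)+\int_0^{(t-1/n)^+}\bb_s(\theta_iX^n)\,ds,
\qquad i\in\Zd,\quad t\in[0,1].
\end{equation}

\begin{Lemma}\label{lem:delay}
The system \eqref{eq:delay} has a continuous $(\G_t)$-adapted solution, whose
law $P_n$ is shift invariant. There is a finite $K$, depending only on $C$,
$|\Delta|$ and $\int x_0^2\,\mu(dx)$, such that for all $n$ and $i$
\begin{equation}\label{eq:L2}
\E\big((X_i^n)^*(1)^2\big)\le K,\qquad
\E\int_0^1\bb_s(\theta_iX^n)^2\,ds\le K .
\end{equation}
\end{Lemma}

\begin{proof}
For $t\le(k+1)/n$, the right side of \eqref{eq:delay} involves $X^n$ only on
$[0,k/n]$. So \eqref{eq:delay} defines $X^n$ recursively, starting from $X^n=Y$
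on $[0,1/n]$. The integrals are finite by \eqref{eq:growth}. Each step is
measurable and non-anticipative, and commutes with the shifts. Therefore $X^n$
is adapted, and its law is shift invariant because the law of $Y$ is.

In particular $u(t)=\E\big((X_i^n)^*(t)^2\big)$ does not depend on $i$, and
\eqref{eq:growth} gives $\E\,\bb_s(\theta_iX^n)^2\le C(1+|\Delta|u(s))$. Put
$a=2\E(Y_0^*(1)^2)+2C$ and $c=2C|\Delta|$. By Doob's inequality,
$a\le4\int x_0^2\,\mu(dx)+16+2C$. From \eqref{eq:delay} and the Cauchy--Schwarz
inequality,
$$
u(t)\le a+c\int_0^{(t-1/n)^+}u(s)\,ds .
$$
Induction over the intervals $[0,k/n]$ yields $u(t)\le ae^{ct}$, and both bounds
follow.
\end{proof}

\subsection{A tight sequence of approximate solutions}\label{sec:tight}

\begin{Lemma}\label{lem:entropy}
For all $n$ and $\Lambda$, we have
$\I_\Lambda(P_n;\W^\mu)\le\frac K2|\Lambda|$.
\end{Lemma}

\begin{proof}
We remove the drift at the sites of $\Lambda$ by a change of measure. Put
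$\beta_i(t)=\bb_{t-1/n}(\theta_iX^n)$ for $t>1/n$ and $\beta_i(t)=0$ otherwise,
so that $dX_i^n=\beta_i\,dt+dB_i$. Let
$$
Z_t=\exp\Big(-\sum_{i\in\Lambda}\int_0^t\beta_i\,dB_i
-\frac12\sum_{i\in\Lambda}\int_0^t\beta_i^2\,ds\Big).
$$
On $J_k=(k/n,(k+1)/n]$ the processes $\beta_i$ are $\G_{k/n}$-measurable. Given
$\G_{k/n}$, the variable $\sum_{i\in\Lambda}\int_{J_k}\beta_i\,dB_i$ is thus a
centred Gaussian with variance $\sum_{i\in\Lambda}\int_{J_k}\beta_i^2\,ds$.
Hence $\E(Z_{(k+1)/n}\,|\,\G_{k/n})=Z_{k/n}$, and $\QQ=Z_1\PP$ is a probability
measure which agrees with $\PP$ on $\G_0$.

By Girsanov's theorem, $(X_i^n-\xi_i)_{i\in\Lambda}$ is a $(\G_t)$-Brownian
motion under $\QQ$, and so is independent of $\xi$. Thus $X^n_\Lambda$ has law
$\W^\mu_\Lambda$ under $\QQ$, while it has law $(P_n)_\Lambda$ under $\PP$. By
\eqref{eq:DV} and \eqref{eq:L2},
$$
\I_\Lambda(P_n;\W^\mu)\le\I(\PP;\QQ)=-\E(\ln Z_1)
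=\frac12\sum_{i\in\Lambda}\E\int_0^1\beta_i^2\,ds\le\frac K2\,|\Lambda| .
$$
The stochastic integrals have mean zero here, again by \eqref{eq:L2}.
\end{proof}

\begin{Proposition}\label{prop:limit}
There is a probability measure $P$ on $\Omega$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
E_{P_n}(f)\longrightarrow E_P(f)
\quad\text{for every bounded measurable local function }f .
\end{equation}
It is shift invariant, has initial law $\mu$ and satisfies \eqref{eq:bounds}. If
$\Is(\mu)<+\infty$, then $\Is(P)\le\Is(\mu)+K/2$.
\end{Proposition}

\begin{proof}
Fix $k$. By Lemma \ref{lem:entropy}, the densities $\varphi_n$ of
$(P_n)_{\Lambda_k}$ with respect to $\W^\mu_{\Lambda_k}$ satisfy
$\sup_n\int\varphi_n\ln\varphi_n\,d\W^\mu_{\Lambda_k}<+\infty$, so they are
uniformly integrable. By the Dunford--Pettis theorem, a uniformly integrable
sequence has a subsequence which converges weakly in $L^1$. A diagonal
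extraction gives one subsequence for all $k$. The limits are the densities of a
consistent family of probability measures, and Kolmogorov's extension theorem
provides $P$ with \eqref{eq:conv}.

Shift invariance and the initial law pass to the limit by \eqref{eq:conv}. The
first bound in \eqref{eq:bounds} follows from \eqref{eq:L2}, by taking
$f=X_i^*(1)^2\wedge r$ and letting $r\to\infty$. The second follows from Lemma
\ref{lem:entropy} and \eqref{eq:DV}.

Finally, let $\Is(\mu)<+\infty$. Then each $\mu_\Lambda$ has a density
$f_\Lambda$ with respect to $m^{\otimes\Lambda}$, and
$d\W^\mu_\Lambda/d\W_\Lambda=f_\Lambda(X_\Lambda(0))$. Since $P$ has initial law
$\mu$,
$$
\I_\Lambda(P;\W)=\I_\Lambda(P;\W^\mu)+E_P\big(\ln f_\Lambda(X_\Lambda(0))\big)
\le\frac K2\,|\Lambda|+\I_\Lambda(\mu;m^{\otimes\Zd}).
$$
It remains to divide by $|\Lambda|$ and let $\Lambda=\Lambda_k$ grow.
\end{proof}

\subsection{$P$ is a weak solution of the SDE \eqref{eq:1}}\label{sec:sol}

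Take $0\le s<t\le1$, a finite set $\Lambda$, a vector $\lambda\in\R^\Lambda$ and
a local $\F_s$-measurable function $g$ with values in $[-1,1]$. Set
\begin{equation}\label{eq:h}
h=g\cdot\bigg(\exp\Big(\mathrm i\sum_{j\in\Lambda}\lambda_j
\big(M_j(t)-M_j(s)\big)\Big)-e^{-|\lambda|^2(t-s)/2}\bigg).
\end{equation}
By the monotone class theorem, $P$ is a weak solution if and only if $E_P(h)=0$
for all such $h$. Indeed, these identities say that the increment of
$(M_j)_{j\in\Lambda}$ over $[s,t]$ is independent of $\F_s$ and has the Brownian
law.

Comparing \eqref{eq:M} with \eqref{eq:delay}, we find for every $r\in[0,1]$
$$
M_j(r,X^n)=B_j(r)-\int_{(r-1/n)^+}^{r}\bb_v(\theta_jX^n)\,dv .
$$
By \eqref{eq:L2} and the Cauchy--Schwarz inequality, the last integral has
$L^1(\PP)$-norm at most $\sqrt{K/n}$. If we replace each $M_j(\cdot,X^n)$ by
$B_j$ in $h(X^n)$, the expectation becomes zero, because $g(X^n)$ is
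$\G_s$-measurable. Since $x\mapsto e^{\mathrm ix}$ is $1$-Lipschitz,
$$
|E_{P_n}(h)|\le2\sqrt{K/n}\,\sum_{j\in\Lambda}|\lambda_j| .
$$
The function $h$ is bounded, measurable and local, and it does not depend on
$n$. So \eqref{eq:conv} gives $E_P(h)=0$. Together with Proposition
\ref{prop:limit}, this proves Theorem \ref{mainTH}. \qed

\section{On the ergodic property}\label{sec:erg}

Let $\mathcal J$ be the $\sigma$-field of shift invariant events. A shift
invariant probability measure is {\it ergodic} if it is trivial on $\mathcal J$.
We use two standard facts about shift invariant random fields with values in a
Polish space (\cite{Geo}, Theorems 14.10 and 15.20).
\begin{itemize}
\item The law of such a field is a unique mixture of ergodic laws, namely of its
conditional laws given $\mathcal J$.
\item The specific entropy of a mixture of shift invariant laws is the average
of their specific entropies.
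\end{itemize}

\begin{Lemma}\label{lem:erg}
If $P$ is a shift invariant weak solution, then $E_P(h\,|\,\mathcal J)=0$ almost
surely for every function $h$ of the form \eqref{eq:h}.
\end{Lemma}

\begin{proof}
Choose $v\in\Zd$ such that the sets $\Lambda+kv$, $k\ge0$, are disjoint. Since
$M_j\circ\theta_{kv}=M_{j+kv}$, the variables $h\circ\theta_{kv}$ are centred
and independent given $\F_s$. They are therefore orthogonal in $L^2(P)$. For
$J\in\mathcal J$ and any $N\ge1$,
$$
|E_P(\mathbf 1_Jh)|=\Big|E_P\Big(\mathbf 1_J\,\frac1N\sum_{k=0}^{N-1}
h\circ\theta_{kv}\Big)\Big|\le\frac2{\sqrt N}.
$$
Hence $E_P(\mathbf 1_Jh)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergTH}]
The set $\Sol$ is convex because the conditions $E_P(h)=0$ are linear in $P$,
and the second moment and the specific entropy are affine.

Let $P\in\Sol$ have initial law $\mu$, and let $P^\omega$ be its conditional law
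given $\mathcal J$. To recognise a weak solution, countably many functions $h$
suffice: take $s$, $t$ and $\lambda$ rational, and let $g$ run through the
indicators of a countable algebra of local events generating $\F_s$. By Lemma
\ref{lem:erg}, almost every $P^\omega$ is thus an ergodic weak solution. Its
initial law $\mu^\omega$ is ergodic, and $\mu=\int\mu^\omega P(d\omega)$. So
$\mu^\omega$ has almost surely finite second moment and finite specific entropy,
that is, $P^\omega\in\Sol$. This gives the representation as a mixture.

In the same way, if $J\in\mathcal J$ and $0<P(J)<1$, then $P(\cdot\,|J)$ and
$P(\cdot\,|J^c)$ are distinct elements of $\Sol$, so $P$ is not extremal.
Conversely, an ergodic measure is extremal even in $\Prob_s(\Omega)$.

Finally, let $\mu$ be ergodic, and let $P$ be given by Theorem \ref{mainTH}. The
uniqueness of the ergodic decomposition of $\mu$ forces $\mu^\omega=\mu$ almost
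surely. Almost every $P^\omega$ is then an ergodic weak solution with initial
law $\mu$.
\end{proof}

\end{document}
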